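\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Deformations of toric varieties and complete intersections]
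{Deformations of toric varieties\\ that are not complete intersections\\ in any toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mavlyutov conjectured that every irreducible component of the deformation
space of a toric variety is represented by complete intersections, in Cox
homogeneous coordinates, in some other toric variety. We show that this fails
even for smooth projective toric varieties, with no restriction on the ambient
variety or on the equations. In every dimension at least four there is a toric
manifold with a component whose very general member is not such a complete
intersection. In dimension eight this happens for a component with a rigid
general member. We also give counterexamples for affine toric varieties, for
toric Fano threefolds, and for singular Calabi-Yau hypersurfaces in toric Fano
fourfolds. The main tool is a structure theorem for the cotangent complex of a
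locally factorial complete intersection in an arbitrary toric variety. In its
local form it says that a factorial ring of torus invariants of a complete
intersection is locally a complete intersection.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

Altmann discovered in \cite{al} that an affine toric variety can be deformed
by writing it as a binomial complete intersection in a larger toric variety
and then perturbing the binomials. Mavlyutov extended this method to all toric
varieties in \cite{m}. The key step there was to ask for a complete
intersection only in the homogeneous coordinates of Cox \cite{c1}, which is a
much weaker requirement. For compact smooth toric varieties, the resulting
families span all first order deformations.

This led to the conjecture, stated in the introduction of \cite{m}, that the
whole deformation problem for toric varieties has a solution of this kind: each
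irreducible component of the moduli should be represented by a family of
complete intersections in a suitable toric variety. A companion conjecture,
going back to \cite{m0}, predicts the same for all unobstructed deformations of
Calabi-Yau complete intersections in toric varieties.

The method has since been developed in many directions
\cite{iv,lm,pe,pr,f}. At the same time, Ilten and Turo \cite{it} and Ilten and
Robins \cite{ir} found that toric manifolds can have obstructed deformations.
This does not contradict the conjecture, since the ambient variety may depend
on the component. The closest negative result we know is due to Przyjalkowski
and Shramov \cite{ps}. They proved that a smooth well formed Fano complete
intersection of Picard number one in a $\QQ$-factorial toric variety is a
weighted complete intersection. However, the ambient varieties in \cite{m} are
in general neither compact nor $\QQ$-factorial, and the equations are not nef.
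Moreover, deformations of toric manifolds have large Picard number. To test the
conjecture, one needs properties shared by \emph{all} complete intersections
in \emph{all} toric varieties.

In the present paper we find two such properties and use them to disprove the
conjecture. The first concerns the cotangent complex. If $X$ is a locally
factorial complete intersection in any toric variety, then the cotangent
complex of $X$ is a direct summand of a three term complex of sums of line
bundles (Theorem~\ref{t:cot}). For a smooth ambient variety this follows from
the Euler and conormal sequences. The point is that it remains true when $X$
passes through arbitrary toric singularities, or even lies inside the singular
locus. As a consequence, a factorial quotient of a complete intersection by a
torus is locally a complete intersection (Corollary~\ref{c:ufd}). This fails
for $SL_2$, and it fails without factoriality.

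The second property is that every smooth compact complete intersection in a
toric variety belongs to one of countably many smooth proper families with
unirational total space (Proposition~\ref{p:uni}). Unirationality of spaces of
coefficients is a familiar constraint; see \cite{cv} for nondegenerate curves.
Some care is needed here, because a perturbation of the equations may destroy
both compactness and connectedness.

Our main results are about toric manifolds. For every $n\ge4$ and $g\ge24$, we
construct a smooth projective toric $n$-fold with a component of deformations
that dominates the moduli space $M_g$ of curves. Its very general member is not
a complete intersection in any toric variety (Theorem~\ref{t:mg}). One might
hope to save the conjecture by restricting it to components with simple moduli.
We rule this out as well, by a toric eightfold with a \emph{rigid} small
deformation that is not such a complete intersection (Theorem~\ref{t:rigid}).

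For singular toric varieties there are smaller examples. We treat affine toric
varieties in Theorem~\ref{t:affine}. In Theorem~\ref{t:fano} we treat toric
Fano threefolds and Calabi-Yau threefold hypersurfaces, and so disprove the
companion conjecture for singular hypersurfaces.

Some cases are not settled here. We do not know whether the conjecture holds
for smooth toric threefolds, or whether its companion holds for smooth
Calabi-Yau hypersurfaces. We also do not address the separate expectation in
\cite{m} about spanning the unobstructed first order deformations.

\section{Complete intersections in homogeneous coordinates.}\label{s:ci}

In this section we fix the definition of a complete intersection in a toric
variety, lift locally factorial subvarieties to homogeneous coordinates, and
describe their cotangent complexes. We work over $\CC$, and varieties are
irreducible, reduced and separated.

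Let $Y$ be a toric variety. By \cite{c1}, it is a good quotient
$$\pi:U\rightarrow Y=U\git G$$
of a torus invariant open set $U\subseteq\CC^N$ by a closed subgroup
$G\subseteq(\CC^*)^N$. Torus factors of $Y$ are accounted for by coordinates
which do not vanish on $U$. The ring $\CC[x_1,\dots,x_N]$ is graded by the
characters of $G$.

\begin{defn}\label{d:ci}
A variety $X$ is a \emph{toric complete intersection} if there are a toric
variety $Y=U\git G$ and a regular sequence of homogeneous polynomials
$f_1,\dots,f_k$ such that $X\simeq\widehat X\git G$, where
$\widehat X\subseteq U$ is the subscheme $f_1=\dots=f_k=0$.
\end{defn}

The definition in \cite[Section~1]{m} requires in addition that the ideal is
radical and that $X$ has codimension $k$ in $Y$. We will not need these
conditions. No assumption is made on the fan of $Y$ or on the degrees of the
$f_i$.

For the application in Section~\ref{s:aff}, we also allow in this section the
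case where $U=\CC^N$ and $G$ is any closed subgroup of $(\CC^*)^N$. Let
$M\subseteq\ZZ^N$ be the lattice of exponents of $G$-invariant Laurent
monomials. The fiber of $\pi$ over a point $y$ contains a unique closed orbit.
Let $I(y)$ be the set of indices of the coordinates which are nonzero on this
orbit. Then
$$U_y=\{x\in\CC^N\mid x_\rho\ne0\text{ for all }\rho\in I(y)\}$$
is the preimage of the affine open neighborhood
$$Y_y=\Spec\CC[\,x^m\mid m\in M,\ m_\rho\ge0\text{ for }\rho\notin I(y)\,]$$
of $y$. In the presentation of Cox, $Y_y$ is the chart of the cone whose orbit
contains $y$. For $U=\CC^N$, the set $U_y$ is the nonvanishing locus of an
invariant monomial. In both cases $I(y)\subseteq I(y')$ for $y'\in Y_y$. Also,
every orbit whose nonzero coordinates are exactly those in $I(y)$ is closed in
$U$, being a torus translate of a closed orbit.

Let $X$ be a locally factorial variety with distinct prime divisors
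$D_1,\dots,D_l$. We use the stack $r:\fX\rightarrow X$ of $n$-th roots of these
divisors \cite{ca}. Over an affine open set $\Spec A$ where $D_j$ has equation
$q_j$, it is
\begin{equation}\label{e:root}
[\Spec A'/\mu_n^l],\qquad
A'=A[y_1,\dots,y_l]/(y_1^n-q_1,\dots,y_l^n-q_l).
\end{equation}
The morphism $r$ is flat and is an isomorphism away from the $D_j$, so $\fX$ is
reduced. The functor $r_*$ is given by taking invariants. It is exact, it sends
line bundles to line bundles, and $r_*\cO_\fX=\cO_X$.

Maps to singular toric varieties can be written in homogeneous coordinates if
one allows radicals; see \cite[Section~1]{m} and \cite{bb}. We need the
following form of this idea.

\begin{lem}\label{l:lift}
Let $X\subseteq Y$ be a locally closed, locally factorial subvariety. Then
there are a root stack $r:\fX\rightarrow X$ as above and a morphism
$\psi:\fX\rightarrow[U/G]$ over $Y$, which sends a general point of $X$ to the
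closed orbit over that point.
\end{lem}

\begin{proof}
Let $J$ be the set $I(y)$ for general $y\in X$. For a prime divisor
$D\subset X$, let $I_D$ be the set $I(y)$ for general $y\in D$. Then
\begin{equation}\label{e:supp}
I(y)\subseteq I_D\subseteq J\quad\text{for all }y\in D.
\end{equation}
Put $M_J=\{m\in M\mid m_\rho=0\text{ for }\rho\notin J\}$. Restriction of
monomials to $X$ gives a homomorphism $\varphi:M_J\rightarrow\CC(X)^*$. Since
$M/M_J$ is torsion free, we can extend $\varphi$ to $M$.

Fix $D$. If $m\in M_J$ and $m_\rho\ge0$ for all $\rho\in J\setminus I_D$, then
$x^m$ is regular at a general point of $D$, so $\ord_D\varphi(m)\ge0$. By the
Farkas lemma, the function $\ord_D\varphi$ on $M_J$ is a nonnegative rational
combination of the $m_\rho$ with $\rho\in J\setminus I_D$. A linear function on
$M$ which vanishes on $M_J$ is a combination of the $m_\rho$ with
$\rho\notin J$. Hence there are $c_{D,\rho}\in\QQ$ such that
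$$\ord_D\varphi(m)=\sum_{\rho=1}^N c_{D,\rho}m_\rho\quad\text{for all }m\in M,$$
where $c_{D,\rho}\ge0$ for $\rho\in J$, and $c_{D,\rho}=0$ for $\rho\in I_D$.
For all but finitely many divisors $D_1,\dots,D_l$, the left side is zero and
we take all $c_{D,\rho}=0$.

Let $n$ be a common denominator of these numbers, and let $\fX$ be the stack of
$n$-th roots of $D_1,\dots,D_l$. The $\QQ$-divisor
$E_\rho=\sum_Dc_{D,\rho}D$ defines a line bundle $L_\rho$ on $\fX$. For
$\rho\in J$ it is effective, and we let $s_\rho$ be the canonical section of
$L_\rho$. For $\rho\notin J$ put $s_\rho=0$. Since
$\sum m_\rho E_\rho=\operatorname{div}\varphi(m)$, multiplication by
$\varphi(m)$ trivializes $\bigotimes L_\rho^{m_\rho}$, compatibly with addition
in $M$. As in \cite{c2}, such line bundles, sections and trivializations define
a morphism $\psi:\fX\rightarrow[\CC^N/G]$. By (\ref{e:supp}), the section
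$s_\rho$ does not vanish over $y$ if $\rho\in I(y)$. So $\psi$ maps to $[U/G]$.

Let $y\in X$ be general. The nonzero coordinates of $\psi(y)$ are exactly those
in $J$, so $\psi(y)$ is a closed orbit. A monomial $x^m$ on $Y_y$ has value
$\varphi(m)(y)$ at $\psi(y)$ if $m\in M_J$, and value $0$ otherwise. These are
also its values at $y$. Thus $\pi\psi$ and $r$ agree on a dense open set. They
agree everywhere, because $\fX$ is reduced and $Y$ is separated.
\end{proof}

We write $\LL_X$ for the cotangent complex of $X$ over $\CC$. It is $\Omega_X$
when $X$ is smooth. The properties we use are listed in Appendix~\ref{s:app}.

\begin{thm}\label{t:cot}
Let $\widehat X\subseteq U$ be a $G$-invariant closed subscheme, and let $X$ be
a locally factorial variety which is open in $\widehat X\git G$.

{\rm(i)} If $\widehat X$ is a local complete intersection, then so is $X$.

{\rm(ii)} If $\widehat X$ is given by a regular sequence of homogeneous
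polynomials, then $\LL_X$ is a direct summand, in the derived category, of a
complex
\begin{equation}\label{e:three}
F^{-1}\longrightarrow F^0\longrightarrow F^1
\end{equation}
in degrees $-1,0,1$, where $F^{-1}$ and $F^0$ are direct sums of line bundles
and $F^1$ is a trivial bundle.
\end{thm}

\begin{proof}
Take $r$ and $\psi$ from Lemma~\ref{l:lift}. A closed invariant subset which
meets a fiber of $\pi$ contains the closed orbit in that fiber. Since $\fX$ is
reduced, $\psi$ therefore factors through $[\widehat X/G]$. Let $\mathfrak Z$ be
the part of this stack over $X$. The factorization
$\fX\rightarrow\mathfrak Z\rightarrow X$ of $r$ gives morphisms
$r^*\LL_X\rightarrow\psi^*\LL_{\mathfrak Z}\rightarrow\LL_\fX$, and hence
\begin{equation}\label{e:retract}
\LL_X\longrightarrow r_*\psi^*\LL_{\mathfrak Z}\longrightarrow r_*\LL_\fX.
\end{equation}
The cone of the composition is $r_*\LL_{\fX/X}$. In the chart (\ref{e:root}),
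the complex $\LL_{\fX/X}$ is the direct sum of the complexes
$$A'\longrightarrow A'\,dy_j,\qquad 1\longmapsto n\,y_j^{n-1}dy_j.$$
On invariants this map is $A\rightarrow A\,y_j^{n-1}dy_j$, which is an
isomorphism. So the composition (\ref{e:retract}) is an isomorphism, and
$\LL_X$ is a direct summand of $r_*\psi^*\LL_{\mathfrak Z}$.

In case (i), the complex $\LL_{\mathfrak Z}$ has Tor-amplitude in $[-1,1]$.
This is preserved by $\psi^*$. It is also preserved by $r_*$, because $A'$ is
finite and flat over $A$. Thus $\LL_X$ has Tor-amplitude in $[-1,1]$, and $X$
is a local complete intersection. In case (ii), $\LL_{\mathfrak Z}$ has the
form (\ref{e:three}) by (\ref{e:euler}), and both $\psi^*$ and $r_*$ preserve
this form.
\end{proof}

\begin{rem}
The argument is modeled on the fact that an algebra retract of a complete
intersection is a complete intersection; see \cite{en} and the references
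there. A ring of invariants is usually not an algebra retract. The role of
factoriality is to provide a retraction after extracting roots.
\end{rem}

\section{Deformations of affine toric varieties.}\label{s:aff}

In this section we state the local form of Theorem~\ref{t:cot} and apply it to
affine toric varieties.

\begin{cor}\label{c:ufd}
Let $B$ be a finitely generated $\CC$-algebra graded by a finitely generated
abelian group. If $B$ is locally a complete intersection and $B_0$ is a locally
factorial domain, then $B_0$ is locally a complete intersection.
\end{cor}

\begin{proof}
Homogeneous generators embed $\Spec B$ in $U=\CC^N$. The grading gives a closed
subgroup $G\subseteq(\CC^*)^N$ with $B_0=B^G$. Apply Theorem~\ref{t:cot}(i).
\end{proof}

\begin{rem}
Factoriality cannot be weakened to $\QQ$-factoriality, as cyclic quotient
singularities show. The group cannot be replaced by $SL_2$, as the next example
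shows.
\end{rem}

\begin{ex}\label{ex:gr}
Let $W\subset\CC^{10}$ be the affine cone over $\Gr(2,5)$. It is the quotient
of $(\CC^2)^5$ by $SL_2$, and it is given by the five Pfaffians of a skew
matrix $(p_{ij})$. It is factorial. Since it has codimension three, it is not a
complete intersection at the vertex.

On the subspace $p_{12}=p_{34}=0$, the Pfaffians become the five $2\times2$
minors of
$$\begin{pmatrix}p_{13}&p_{14}&p_{15}\\ p_{23}&p_{24}&p_{25}\\
p_{35}&p_{45}&*\end{pmatrix}$$
which avoid the corner. These binomials define a normal variety $W'$ of
dimension five \cite{co}. Hence $W'$ is an affine toric variety. It is cut out
of $W$ by a regular sequence, so it is Gorenstein.
\end{ex}

\begin{thm}\label{t:affine}
The Gorenstein affine toric variety $W'\times\CC^2$ has a flat deformation over
$\CC$ in which no other fiber is a toric complete intersection, or even an open
subset of one.
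\end{thm}

\begin{proof}
Replace $p_{12}$ and $p_{34}$ by $tp_{12}$ and $tp_{34}$ in the Pfaffians. All
fibers have codimension three. So the Pfaffian resolution stays exact on every
fiber, and the family is flat. The fiber at $t=0$ is $W'\times\CC^2$, and the
other fibers are isomorphic to $W$. Apply Theorem~\ref{t:cot}(i).
\end{proof}

\section{Families of complete intersections.}\label{s:fam}

In this section we establish the second general property of toric complete
intersections.

\begin{pr}\label{p:uni}
There is a countable collection of smooth proper morphisms
$\cX_\nu\rightarrow T_\nu$ of unirational varieties such that every smooth
compact toric complete intersection is isomorphic to a fiber of one of them.
\end{pr}

\begin{proof}
Fix a toric variety $Y=U\git G$ and $k$ finite sets of monomials, with the
monomials in each set of the same degree. There are countably many such
choices. Let $\mathcal A$ be the affine space of $k$-tuples of polynomials
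supported on these sets. Let $\widehat Z\subseteq U\times\mathcal A$ be the
universal zero scheme, and put $Z=\widehat Z\git G$. Since $G$ is linearly
reductive, this quotient commutes with base change on $\mathcal A$.

Over an orbit of $(\CC^*)^N$ in $U$, each equation is a linear form in its own
set of coefficients. This form is nonzero either at all points of the orbit or
at none. So the part of $\widehat Z$ over the orbit is a vector bundle over a
torus. There are finitely many orbits, and therefore every irreducible
component of $Z$ is unirational.

Let $Z'$ be a connected component of the open set where
$Z\rightarrow\mathcal A$ is smooth. It is a unirational variety. Choose a
variety $\overline Z$, proper over $\mathcal A$, which contains $Z'$ as an open
set. Let $\overline Z\rightarrow\overline T\rightarrow\mathcal A$ be the Stein
factorization. Let $T\subseteq\overline T$ be the open set of points at which
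$\overline T\rightarrow\mathcal A$ is \'etale and whose preimage lies in $Z'$.
Let $\cX\subseteq Z'$ be the preimage of $T$. If $T$ is nonempty, then
$\cX\rightarrow T$ is a smooth proper morphism of unirational varieties. These
morphisms form our collection.

Now let $a\in\mathcal A$ be a regular sequence such that $X=Z_a$ is a smooth
compact variety. Regularity gives
$\operatorname{Tor}_1^{\cO_{\mathcal A}}(\cO_{\widehat Z},\CC(a))=0$. Taking
invariants, we get the same vanishing for $\cO_Z$. Hence
$Z\rightarrow\mathcal A$ is flat along $X$, and so it is smooth along $X$. Thus
$X$ lies in some $Z'$.

The set $X$ is open in $\overline Z_a$, compact and connected. Therefore it is
the preimage of a point $t\in\overline T$. It remains to see that
$\overline T\rightarrow\mathcal A$ is \'etale at $t$. Let $R\rightarrow R'$ be
the finite homomorphism of henselian local rings at $a$ and $t$. The scheme
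$\overline Z\times_{\overline T}\Spec R'$ is proper over $R$, and it is smooth
over $R$ along its closed fiber $X$, hence everywhere. Since $X$ is connected,
the ring of functions on this scheme is $R$. By the definition of the Stein
factorization, this ring is $R'$. So $R=R'$ and $t\in T$.
\end{proof}

\section{Deformations of compact smooth toric varieties.}\label{s:smooth}

In this section we disprove the conjecture for toric manifolds in two ways.

Let $X_0$ be a smooth projective toric variety, embedded by a complete very
ample linear system. Since $H^1(\cO_{X_0}(1))=H^2(\cO_{X_0})=0$, the Hilbert
scheme at $X_0$ is smooth over the versal deformation space. By a
\emph{component of deformations} of $X_0$ we mean an irreducible component of
such a Hilbert scheme which contains $X_0$. We say that $X$ is a \emph{jump
deformation} of $X_0$ if there is a smooth projective family over $\CC$ with
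fiber $X_0$ at the origin and all other fibers isomorphic to $X$. In that case
$X$ belongs to a component of deformations of $X_0$. We write $\PP(E)$ for the
bundle of lines in $E$.

We begin with the rigid example. Let $\beta:\mathbb F_1\rightarrow\PP^2$ be the
blow up of a point, and put
$$\cG=\beta^*\Omega_{\PP^2}(1),\qquad B=\mathbb F_1\times\mathbb F_1,\qquad
E=\cG\boxtimes\cG.$$
The Euler sequence on $\PP^2$ gives
\begin{equation}\label{e:van}
H^*(\cG)=0,\qquad H^{>0}(\cG^\vee)=0,\qquad \End(\cG)=\CC,\qquad
\Ext^{>0}(\cG,\cG)=0.
\end{equation}

\begin{thm}\label{t:rigid}
The eightfold $X=\PP(\cO_B\oplus E^\vee)$ is rigid, is a jump deformation of a
smooth projective toric variety $X_0$, and is not a toric complete
intersection. In particular, $X_0$ has a component of deformations whose
general member is not a toric complete intersection.
\end{thm}

\begin{proof}
The bundle $T_{\PP^2}(-1)$ has a section whose only zero is a simple zero at
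the center of $\beta$. Hence $\cG^\vee$ is an extension of two line bundles.
Multiplying the extension class by a parameter, we degenerate $\cG^\vee$, and
with it $E^\vee$, to a direct sum of line bundles. Its projective bundle is
toric, so $X$ is a jump deformation of a toric manifold.

We have $H^1(T_B)=0$. By (\ref{e:van}) and the K\"unneth formula, the bundle
$\cO\oplus E^\vee$ has no self-extensions. Thus $H^1(T_X)=0$, and the fibers
isomorphic to $X$ form an open subset of the Hilbert scheme.

Suppose that $X$ is a toric complete intersection. The section
$B\simeq\PP(\cO)\subset X$ has conormal bundle $E$, and the projection to $B$
gives $\Omega_X|_B\simeq\Omega_B\oplus E$. By Theorem~\ref{t:cot}, $E$ is a
direct summand of a complex $F^\bullet$ on $B$ of the form (\ref{e:three}).
Since $H^1(E)=0$, the projection $F^\bullet\rightarrow E$ vanishes on the
subcomplex $F^1[-1]$. So it factors through a split epimorphism
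$$j:[F^{-1}\rightarrow F^0]\longrightarrow E.$$

We exclude this by the method of ghost maps (see \cite{ro}). Call a morphism
$P\rightarrow P'$ in the derived category a \emph{ghost} if it induces zero on
$\Hom(L[i],P)$ for all line bundles $L$ and all $i$. By Serre duality,
$\Hom(\cG,\cG\otimes\omega_{\mathbb F_1}[2])$ is dual to $\End(\cG)=\CC$. Let
$\eta$ be a nonzero element of this space. For $u:L[i]\rightarrow\cG$, the
composition $\eta u$ is Serre dual to the functional
$v\mapsto\langle\eta,uv\rangle$ on $\Hom(\cG,L[i])$. The scalar $uv$ is zero,
because $\cG$ is not a summand of $L[i]$. So $\eta$ is a ghost.

Every line bundle on $B$ is an exterior product. By the K\"unneth formula, both
arrows in
$$E\xrightarrow{\ \gamma_1=\eta\boxtimes1\ }
(\cG\otimes\omega_{\mathbb F_1})\boxtimes\cG\,[2]
\xrightarrow{\ \gamma_2=1\boxtimes\eta\ }E\otimes\omega_B[4]$$
are ghosts, and $\gamma_2\gamma_1\ne0$. But $\gamma_1j$ vanishes on $F^0$, so
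it factors through $F^{-1}[1]$. Therefore $\gamma_2\gamma_1j=0$. This is a
contradiction, since $j$ is split.
\end{proof}

We now go down to dimension four. As in Vakil's proof of Murphy's law \cite{v},
the plan is to transfer moduli from one deformation problem to another. We
encode a curve on a rational surface in an extension class, and this class can
then be scaled to zero.

\begin{defn}\label{d:type}
Fix $m\ge1$ and $g\ge2$. A variety is \emph{of type $(m,g)$} if it is
isomorphic to $\PP(E)$ for an extension
$$0\longrightarrow L\longrightarrow E\longrightarrow\cO\longrightarrow0,
\qquad L=\cO_S(K_S-C)\boxtimes\cO_{\PP^m}(k),$$
on $S\times\PP^m$, where $k\ge1$ and the following conditions hold.

(a) $S$ is a smooth projective rational surface of Picard number at least
three.

(b) $C\subset S$ is a smooth connected curve of genus $g$ with $C^2<0$ and
$H^0(S,C-K_S)=0$.

(c) The extension class, which lies in
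$H^1(S,K_S-C)\otimes H^0(\cO_{\PP^m}(k))$, defines a surjection
$H^0(\cO_{\PP^m}(k))^\vee\rightarrow H^1(S,K_S-C)$.
\end{defn}

\begin{lem}\label{l:exist}
Every smooth projective curve $C$ of genus $g$ occurs in a variety of type
$(m,g)$ which is a jump deformation of a smooth projective toric variety.
\end{lem}

\begin{proof}
Take a nodal plane model of $C$ and blow up its nodes. Then blow up points of
$C$ until $C^2<0$. Blowing up a general point of the surface lowers
$h^0(C-K_S)$ by one, as long as this number is positive. So we obtain (a) and
(b) on an iterated blow up $S$ of $\PP^2$. For large $k$, there is a class
$\varepsilon$ satisfying (c).

Sequences of a given number of point blow ups of $\PP^2$ form a smooth
projective family over a projective base \cite{k}. The torus of $\PP^2$ acts on
this family. Under a general one-parameter subgroup, the point corresponding to
$S$ tends to a fixed point of the torus, and the fiber $S_0$ over that point is
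a toric surface. We get a smooth projective family $\cS\rightarrow\CC$ with
central fiber $S_0$, which is the product $S\times\CC^*$ over $\CC^*$.

The variety $\cS$ is smooth, so $L$ extends to a line bundle $\mathcal L$ on
$\cS\times\PP^m$. If $t$ is the coordinate on $\CC$, then $\varepsilon$ is an
element of $H^1(\mathcal L)[t^{-1}]$. For large $l$, the class
$t^l\varepsilon$ comes from $tH^1(\mathcal L)$. The corresponding extension of
$\cO$ by $\mathcal L$ restricts to $E$ for $t\ne0$, and it splits for $t=0$.
Its projective bundle is the required family.
\end{proof}

\begin{lem}\label{l:intr}
A variety $X$ of type $(m,g)$ determines the curve $C$ up to isomorphism.
\end{lem}

\begin{proof}
Let $S'$ be a smooth projective surface of Picard number at least three. We
claim that a surjective morphism to $S'$ from a $\PP^1$-bundle over a
projective variety contracts the fibers. If not, then two fibers have different
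curves as images. Join their base points by an irreducible curve and normalize
it. We get a ruled surface of Picard number two which maps onto $S'$, and this
is impossible.

Apply the claim to $X\rightarrow S\times\PP^m$, and then to the family of lines
in the fibers of $S\times\PP^m\rightarrow S$. It follows that every surjection
$X\rightarrow S'$ factors through $p:X\rightarrow S$. Hence $p$ is determined
by $X$.

A fiber of $p$ is the bundle $\PP(\cO(k)\oplus\cO)$ over $\PP^m$. Its only
prime divisor which is not nef is the section $\PP(\cO(k))$. So the divisor
$\PP(L)\simeq S\times\PP^m$ is determined by $X$ as well. Its product structure
is unique, because a morphism $S\rightarrow PGL_{m+1}$ is constant. Its normal
bundle $L^{-1}$ now determines the class of $C$ on $S$. Since $C^2<0$, this
class contains only one effective divisor.
\end{proof}

We denote by $\mu(X)\in M_g$ the point given by Lemma~\ref{l:intr}. A curve of
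negative self-intersection need not survive in a deformation of $S$. The next
lemma shows that condition (c) forces it to survive in every deformation of
$X$.

\begin{lem}\label{l:open}
Let $\cX\rightarrow T$ be a smooth proper morphism to a variety. The points
whose fiber is of type $(m,g)$ form an open subset of $T$, and $\mu$ is a
morphism from this subset to $M_g$.
\end{lem}

\begin{proof}
Let the fiber $X$ over $t_0$ be of type $(m,g)$. By Lemma~\ref{l:intr} and
\'etale descent, we may replace $T$ by affine \'etale neighborhoods of $t_0$,
and we do so without further mention.

By Lemma~\ref{l:ext}, the maps from $X$ to $S$ and to $\PP^m$ extend to a
morphism $\cX\rightarrow\cS\times\PP^m$, where $\cS\rightarrow T$ is a smooth
projective deformation of $S$. This morphism is smooth with fibers $\PP^1$, and
the tautological bundle extends. So $\cX=\PP(\mathcal E)$ for a deformation
$\mathcal E$ of $E$. Extend $\cO_S(K_S-C)$ to a line bundle $\cM$ on $\cS$, and
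put $\mathcal L=\cM\boxtimes\cO(k)$.

By (b) and the K\"unneth formula,
$$H^1(L^{-1})=H^0(S,C-K_S)\otimes H^1(\cO_{\PP^m}(-k))=0.$$
Hence $H^1(E\otimes L^{-1})=0$, and the subbundle $L\subset E$ extends to a
subbundle $\mathcal L\subset\mathcal E$. The quotient is trivial over $t_0$,
and so it is trivial. Thus $\mathcal E$ is given by a class
$$\varepsilon\in H^1(\cS,\cM)\otimes H^0(\cO_{\PP^m}(k)).$$

We have $h^0(K_S-C)=0$ and $h^2(K_S-C)=h^0(C)=1$. So the cohomology of $\cM$ is
computed, compatibly with base change, by a complex $d:P^1\rightarrow P^2$ of
free $\cO_T$-modules, where $d(t_0)=0$ and $P^2$ has rank one. The components
of $\varepsilon$ lie in $\ker d$. By (c) and Nakayama's lemma, they generate
$P^1$. Therefore $d=0$.

By relative duality, the direct image of $\omega_{\cS/T}\otimes\cM^{-1}$ is
then a line bundle which commutes with base change. A generator defines a flat
family of curves $C_t\subset\cS_t$ extending $C$. These curves are smooth near
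$t_0$. Condition (b) persists by semicontinuity. Condition (c) persists because
the components of $\varepsilon$ generate $P^1$. The family $C_t$ gives the
morphism $\mu$.
\end{proof}

\begin{thm}\label{t:mg}
For all $n\ge4$ and $g\ge2$, there is a smooth projective toric $n$-fold with a
component of deformations $H$ which admits a dominant rational map to $M_g$. If
$g\ge24$, then the very general member of $H$ is not a toric complete
intersection.
\end{thm}

\begin{proof}
Put $m=n-3$. There are countably many components of deformations of smooth
projective toric $n$-folds. By Lemma~\ref{l:open}, each of them has an open
subset, possibly empty, on which $\mu$ is a morphism. By Lemma~\ref{l:exist},
the images of these morphisms cover $M_g$. Hence $\mu$ is dominant on some
component $H$.

For $g\ge24$, the variety $M_g$ is of general type \cite{hm,eh}, so it is not
unirational. Apply Lemma~\ref{l:open} to the families
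$\cX_\nu\rightarrow T_\nu$ of Proposition~\ref{p:uni}. For each $\nu$, the
values of $\mu$ on the fibers of type $(m,g)$ lie in a proper closed subset of
$M_g$. A very general member of $H$ is of type $(m,g)$, and its image avoids
all these subsets. So it is not a toric complete intersection.
\end{proof}

\section{Deformations of Fano toric varieties and Calabi-Yau hypersurfaces.}
\label{s:fano}

In this section we use Theorem~\ref{t:cot} to obtain three-dimensional examples
with singular central fiber.

\begin{pr}\label{p:gr}
Let $X$ be a transversal intersection of $\Gr(2,5)\subset\PP^9$ with
hypersurfaces, with $\dim X\ge3$. Then $X$ is not a toric complete
intersection.
\end{pr}

\begin{proof}
Let $0\rightarrow\mathcal U\rightarrow\cO^5\rightarrow\mathcal Q\rightarrow0$
be the tautological sequence restricted to $X$. It does not split, since
$c_1(\mathcal U)\ne0$. By Bott's theorem, the twists of $\cO$ and of the
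tautological subbundle have no intermediate cohomology on $\Gr(2,5)$. The
Koszul complex then gives $H^1(X,\mathcal U(j))=H^2(X,\mathcal U(j))=0$ for all
$j$. By the Lefschetz theorem, every line bundle on $X$ is some $\cO(j)$, and
$H^1(\Omega_X)$ is spanned by the hyperplane class.

The conormal bundle of $\Gr(2,5)$ in $\PP^9$ is $\mathcal Q(-2)$. So this
bundle is a direct summand of the conormal bundle $\cN$ of $X$. Put
$\mathcal V=\mathcal U(-2)$. The tautological sequence gives a nonzero element
of $\Ext^1(\cN,\mathcal V)$. Let $\alpha\in\Ext^2(\Omega_X,\mathcal V)$ be its
image under the connecting homomorphism of
$$0\longrightarrow\cN\longrightarrow\Omega_{\PP^9}|_X\longrightarrow
\Omega_X\longrightarrow0.$$
The Euler sequence gives $\Ext^1(\Omega_{\PP^9}|_X,\mathcal V)=0$, so
$\alpha\ne0$. Also, $\alpha$ annihilates $H^1(\Omega_X)$, because the
hyperplane class comes from $\PP^9$.

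Suppose that $\Omega_X$ is a summand of a complex (\ref{e:three}), with
projection $j:F^\bullet\rightarrow\Omega_X$. The restriction of $j$ to
$F^1[-1]$ is given by elements of $H^1(\Omega_X)$. Hence $\alpha j$ factors
through a morphism $[F^{-1}\rightarrow F^0]\rightarrow\mathcal V[2]$. Every
such morphism is zero, since all twists of $\mathcal V$ have $H^1=H^2=0$. Thus
$\alpha=0$, which is a contradiction.
\end{proof}

The toric degenerations below are well known; see \cite{bcks,g} for their role
in mirror symmetry.

\begin{thm}\label{t:fano}
{\rm(i)} There is a Gorenstein terminal Fano toric threefold with a rigid
smoothing which is not a toric complete intersection.

{\rm(ii)} There is a Gorenstein Fano toric fourfold whose general anticanonical
hypersurface deforms to a smooth Calabi-Yau threefold which is not a toric
complete intersection.
\end{thm}

\begin{proof}
The smooth section $V_5$ of $\Gr(2,5)$ by three hyperplanes is rigid. By
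\cite{g}, it degenerates to a Fano toric threefold with Gorenstein terminal
singularities. So (i) follows from Proposition~\ref{p:gr}.

For (ii), let $P\subset\PP^7$ be the projectivization of the toric cone $W'$ of
Example~\ref{ex:gr}. It is a normal section of $\Gr(2,5)$ by two hyperplanes,
so $\omega_P=\cO_P(-3)$. A general anticanonical hypersurface in $P$ is
therefore a complete intersection of type $(1,1,3)$ in $\Gr(2,5)$. Moving the
three equations gives a flat deformation over a smooth base, whose general
fiber is a transversal intersection. Apply Proposition~\ref{p:gr} again.
\end{proof}

\section{Appendix. Cotangent complexes and extension of morphisms.}\label{s:app}

We collect here the standard facts used above.

Cotangent complexes of algebraic stacks are functorial, and they fit into the
transitivity triangle \cite{il,ol}. A scheme of finite type over $\CC$ is a
local complete intersection if and only if its cotangent complex has
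Tor-amplitude in degrees $\ge-1$ \cite{q,il}. If a diagonalizable group $G$
with Lie algebra $\mathfrak g$ acts on $\widehat X$, then
$\LL_{[\widehat X/G]}$ is the equivariant complex
$\operatorname{Cone}(\LL_{\widehat X}\rightarrow
\mathfrak g^\vee\otimes\cO)[-1]$.
When $\widehat X\subseteq U$ is given by a regular sequence of homogeneous
polynomials $f_1,\dots,f_k$, this complex is
\begin{equation}\label{e:euler}
\bigoplus_{i=1}^k\cO(-\deg f_i)\longrightarrow
\bigoplus_{\rho=1}^N\cO(-\deg x_\rho)\longrightarrow
\mathfrak g^\vee\otimes\cO.
\end{equation}
The maps are given by the Jacobian matrix and by the Euler vector fields.

\begin{lem}\label{l:ext}
Let $h:\cX\rightarrow T$ be a smooth proper morphism to a variety. Suppose that
the fiber $X$ over $t_0$ is a projective variety with
$H^1(\cO_X)=H^2(\cO_X)=0$. Then each of the following holds after passing to an
\'etale neighborhood of $t_0$.

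{\rm(i)} A given line bundle on $X$ extends to $\cX$. A given line bundle on
$\cX$ which is trivial on $X$ is trivial.

{\rm(ii)} A given morphism $p:X\rightarrow S$ to a smooth projective variety,
with $Rp_*\cO_X=\cO_S$, extends to a morphism $\cX\rightarrow\cS$, where
$\cS\rightarrow T$ is a smooth projective deformation of $S$.
\end{lem}

\begin{proof}
The relative Picard space is \'etale over $T$ near $t_0$, which gives (i). For
(ii), choose a very ample line bundle $A$ on $S$ whose positive powers have no
higher cohomology, and extend $p^*A$ to a line bundle $\widetilde A$ on $\cX$.
Each sheaf $h_*\widetilde A^{\,j}$ is free at $t_0$, with fiber $H^0(S,A^j)$.
In particular, $\widetilde A$ is relatively globally generated near $t_0$. Then
$\cS=\operatorname{Proj}_T\bigoplus_jh_*\widetilde A^{\,j}$ is projective over
$T$, receives a morphism from $\cX$, and is flat at $t_0$ with fiber $S$.
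\end{proof}

\end{document}
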